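\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert_{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

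\begin{document}

\title[Soliton lengths via last passage percolation]{Soliton lengths in the multicolor box-ball system\\ via last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis, Lyu, Pylyavskyy, and Sen found the scaling limits of the soliton lengths in a multicolor box-ball system started from a random permutation or from independent colors. We give a short proof of their theorems, including the combinatorial formula on which they rest. The soliton lengths and the carrier process are differences of last passage times in one environment, namely the counting functions of the colors. Deleting the colors of non-maximal density changes a passage time by $O(\log n)$, and this reduces the critical and supercritical regimes to Donsker's theorem. The argument also gives the exact constant in the ruin probability of the subcritical carrier, the asymptotic distribution of each top subcritical soliton length, and the joint diffusive limit of the top soliton lengths in the other two regimes.
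\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The $\kappa$-color BBS}\label{sec:bbs}

A configuration of the \emph{$\kappa$-color box-ball system} (BBS) is a map $\xi:\N\to\{0,1,\dots,\kappa\}$ with finite support. The value $0$ marks an empty box, and a value $a\ge1$ marks a ball of color $a$. The operator $K_a$ takes the balls of color $a$ in order from left to right and moves each of them once, to the nearest empty box on its right. One time step sends $\xi$ to
\[
\xi'=K_1\circ K_2\circ\cdots\circ K_\kappa(\xi).
\]
Here is a trajectory with two colors.
\[
\begin{array}{cl}
t=0:&2\,1\,1\,0\,0\,2\,0\,0\,0\,0\,0\,0\,0\,0\cdots\\
t=1:&0\,0\,0\,2\,1\,1\,2\,0\,0\,0\,0\,0\,0\,0\cdots\\
t=2:&0\,0\,0\,0\,0\,0\,1\,2\,2\,1\,0\,0\,0\,0\cdots\\
t=3:&0\,0\,0\,0\,0\,0\,0\,1\,0\,0\,2\,2\,1\,0\cdots
\end{array}
\]

It is classical that every trajectory separates into \emph{solitons} \cite{Tak93,TNS99,IKT12}. This means that, after finitely many steps, the balls can be grouped into contiguous blocks with non-increasing colors such that each later step translates each block to the right by its own length. Write $\lambda_1(\xi)\ge\lambda_2(\xi)\ge\cdots$ for these lengths, followed by zeros. They are the columns of a Young diagram whose $k$th row $\rho_k(\xi)$ counts the solitons of length at least $k$. In the example, $\lambda_1=3$ and $\lambda_2=1$.

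\subsection{Overview of main results}

Lewis, Lyu, Pylyavskyy, and Sen \cite{LLPS} studied this diagram when the first $n$ boxes are filled at random. For a uniform permutation they showed that
\[
\rho_k\sim\frac{n}{k(k+1)},\qquad \lambda_k\sim\frac{2\sqrt n}{\sqrt{k-1}+\sqrt k}.
\]
Most of their paper concerns independent colors with law $(p_0,\dots,p_\kappa)$. Let $p^*$ be the largest of $p_1,\dots,p_\kappa$, and let $r$ be its multiplicity. They established the following phase transition.
\begin{itemize}
\item If $p^*<p_0$, then $\lambda_j=\log_\theta n+(r-1)\log_\theta\log n+O(1)$, where $\theta=p_0/p^*$.
\item If $p^*=p_0$, then each $\lambda_j$ has order $\sqrt n$, and the limit of $\lambda_1/\sqrt n$ is a functional of a reflecting Brownian motion.
\item If $p^*>p_0$, then $\lambda_1\sim(p^*-p_0)n$ with fluctuations of order $\sqrt n$. Each later $\lambda_j$ has order $\log n$ if $r=1$, and order $\sqrt n$ if $r\ge2$.
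\end{itemize}

We reprove all of these results, along with the theorems of \cite{LLPS} on the carrier process. For a word $v=v_1\cdots v_m$, let $G_v(n)$ be the greatest length of a subsequence of $\xi_1,\dots,\xi_n$ consisting of some copies of $v_1$, then some copies of $v_2$, and so on. With $d=\kappa\cdots21$, the soliton lengths and the carrier $W$ satisfy
\[
\lambda_k=G_{0(d0)^k}(n)-G_{0(d0)^{k-1}}(n),\qquad
W_n(i)=G_{0\kappa\cdots i}(n)-G_{0\kappa\cdots(i+1)}(n).
\]
The proofs consist mainly of three operations on the word $v$.
\begin{itemize}
\item \emph{Exchanging two adjacent letters} corresponds to a bijection on configurations. This proves the formula for $\lambda_k$. It also lets us reorder the densities so that the subcritical ruin problem reduces to that of a one-dimensional walk.
\item \emph{Deleting the letters of non-maximal density} costs $O(\log n)$. What remains is a Lipschitz function of a centered random walk, which gives every diffusive limit at once.
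\item \emph{Inserting one period} lets an optimal subsequence make a detour through another color. This gives the critical and supercritical lower bounds on $\lambda_j$.
\end{itemize}

These operations replace the decoupled carrier of \cite{LLPS}, the moment bounds for its return times, the drift estimates, the invariance principle for Markov additive functionals, and the multidimensional Skorokhod map \cite[Secs.~6--10]{LLPS}. We also do without standardization and the conservation of energies \cite[Sec.~12]{LLPS}.

No result of \cite{LLPS} is assumed. Beyond textbook probability we use two outside facts, both of which are also used there. One is the separation into solitons, which is needed to define $\lambda_k$. The other is the tail bound \eqref{eq:ulam} for the longest monotone subsequence of a random permutation, which enters only for the columns of the permutation model.

\subsection{Background and related works}

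The one-color system is due to Takahashi and Satsuma \cite{TS90}, and the multicolor system to Takahashi \cite{Tak93}. Levine, Lyu, and Pike \cite{LLP} found the phase transition for $\kappa=1$, and Kuniba and Lyu \cite{KL20} treated the rows for independent colors. For the columns with $\kappa\ge2$, the only earlier proof we know is that of \cite{LLPS}.

We keep several ideas from that paper. Lemmas \ref{lem:solitons} and \ref{lem:excursions}(i) are reformulations of its modified Greene--Kleitman formula and its excursion bound, which we prove differently. The bijective proof of stationarity in Section \ref{sec:stationary} and the balance equation \eqref{eq:balance} are taken from it. So are the circular exclusion process and the outlines of Sections \ref{sec:columns} and \ref{sec:log}.

The exchange operation is also known. The bijection in Lemma \ref{lem:exchange} is the reflection of Lascoux and Sch\"utzenberger \cite{LS81} followed by a renaming of two letters, and it is a variant of Pitman's transform. That such transforms preserve passage times appears in \cite{NY04,BBO05,DOV22}; see \cite{DNV22} for a unified account. Kondo \cite{Kon20} identified each $K_a$ with a Pitman transform, extending the one-color result of \cite{CKST23}. Our proof of the conservation laws combines these two facts. Imamura, Mucciconi, Sasamoto, and Scrimshaw \cite{IMSS26} have recently expressed the soliton lengths of a different extension of the BBS through last passage percolation on a cylinder.

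On the probabilistic side, Brownian passage times arose as limits of queues in series in work of Glynn and Whitt \cite{GW91}. Houdr\'e and Litherland \cite{HL} obtained the limit law of the longest monotone subsequence of a random word by discarding the letters of non-maximal density and applying Donsker's theorem. Section \ref{sec:passage} follows the same plan. Reordering the densities is an analogue of Weber's interchangeability of queues \cite{Web79}; see also \cite{DMO05}. Overflow probabilities of tandem queues were estimated through the stationary law by Glasserman and Kou \cite{GK95}. Finally, \eqref{eq:hammersley} is a circular form of the link between Hammersley's process and monotone subsequences \cite{AD95}.

\subsection{Organization}

Section \ref{sec:results} states the theorems, numbered as in \cite{LLPS}. Section \ref{sec:key} states four deterministic lemmas, whose proofs are deferred to Section \ref{sec:comb}. The permutation model is treated in Section \ref{sec:perm}. Section \ref{sec:passage} contains the limit theorems for passage times. They are applied to the subcritical regime in Section \ref{sec:sub}, and to the other two regimes in Sections \ref{sec:carrier} and \ref{sec:super}.

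\subsection{Notation}

We extend configurations by zeros to all of $\Z$. For integers $s\le t$, the interval $(s,t]$ is the possibly empty set $\{s+1,\dots,t\}$, and $N_a(s,t)$ is the number of its sites $x$ with $\xi_x=a$. We abbreviate $N_a(t)=N_a(0,t)$. A \emph{pattern} is a nonempty word $v$ in the letters $0,\dots,\kappa$. Its length is $|v|$, and powers denote repetition. Put
\[
d_i=\kappa(\kappa-1)\cdots i,\qquad d=d_1,\qquad w_k=0(d0)^k,
\]
where $d_{\kappa+1}$ is the empty word. The standard basis of $\Z^\kappa$ is $\e_1,\dots,\e_\kappa$, and $\e_0=\zero$.

The symbol $\Rightarrow$ denotes weak convergence. For processes it refers to the uniform norm on $[0,1]$. For nonnegative random variables, $Z_n=\Theta(a_n)$ means that for each $\eps>0$ there are $c_1,c_2>0$ with $\P(c_1a_n\le Z_n\le c_2a_n)\ge1-\eps$ for all large $n$.

\section{Statement of results}\label{sec:results}

\subsection{The permutation model}

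Let $\xi^n$ be a uniform random permutation of $1,\dots,n$, placed on $(0,n]$. The permutations for different $n$ may be coupled in any way.

\begin{theorem}[The permutation model]\label{thm:perm}
For every $k\ge1$, almost surely,
\[
\frac{\rho_k(\xi^n)}{n}\to\frac1{k(k+1)},\qquad
\frac{\lambda_k(\xi^n)}{\sqrt n}\to\frac{2}{\sqrt{k-1}+\sqrt k}.
\]
\end{theorem}

\subsection{The independence model}

Fix $\kappa\ge1$, and let $\xi_1,\xi_2,\dots$ be independent with law $\p=(p_0,\dots,p_\kappa)$. Unused colors can be removed, so we take $p_1,\dots,p_\kappa>0$. Set $p^*=\max(p_1,\dots,p_\kappa)$, and exclude the deterministic case $p^*=1$. Let $u$ be the word that lists the colors $i\ge1$ with $p_i=p^*$ in decreasing order, and let $r=|u|$. We write $\lambda_j(n)$ for the soliton lengths of the configuration $\xi_1\cdots\xi_n00\cdots$.

\begin{definition}[Carrier process]\label{def:carrier}
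The \emph{carrier} $W_x\in\Z_{\ge0}^\kappa$ holds $W_x(i)$ balls of color $i$ after visiting site $x$. Its \emph{load} is $\norm{W_x}$. On reading $a=\xi_x$ it moves to
\[
W_x=W_{x-1}+\e_a-\e_b.
\]
If $a\ge1$, then $b$ is the largest color below $a$ present in $W_{x-1}$. If $a=0$, then $b$ is the largest color present in $W_{x-1}$. When there is no such color, $b=0$. Unless stated otherwise, $W_0=\zero$.
\end{definition}

Let $0=T_0<T_1<\cdots$ be the times at which $W_x=\zero$. The \emph{height} of the $k$th excursion is $h_k=\max\{\norm{W_x}:T_{k-1}\le x\le T_k\}$. When $p^*<p_0$, put
\[
\theta=\frac{p_0}{p^*},\qquad
\sigma=\prod_{i=1}^\kappa\Big(1-\frac{p_i}{p_0}\Big),\qquad
C=\prod_{i\ge1:\ p_i<p^*}\frac{p^*}{p^*-p_i}.
\]

\begin{theorem}[The subcritical carrier]\label{thm:ruin}
Suppose $p^*<p_0$.
\begin{description}
\item[(i)] The chain $W$ is irreducible, aperiodic, and positive recurrent. Its law converges in total variation to its unique stationary distribution
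\[
\pi(\x)=\sigma\prod_{i=1}^\kappa(p_i/p_0)^{\x(i)}.
\]
\item[(ii)] There is $\delta>0$ such that, for all $\ell\ge1$,
\[
\delta\le\frac{\P(h_1\ge\ell)}{\binom{\ell+r-1}{r-1}\theta^{-\ell}}\le C.
\]
As $\ell\to\infty$, this ratio converges to $(p_0-p^*)C$.
\end{description}
\end{theorem}

Write $\Phi_j(\beta)=e^{-\beta}\sum_{k=0}^{j-1}\beta^k/k!$ and $A=(p_0-p^*)C/(r-1)!$.

\begin{theorem}[Subcritical regime]\label{thm:sub}
Suppose $p^*<p_0$, and let $(\nu_n)$ be any sequence with
\[
\nu_n=\log_\theta(\sigma n)+(r-1)\log_\theta\log_\theta n+o(1).
\]
For all $j\ge1$ and $z\in\R$,
\begin{equation}\label{eq:poisson}
\P(\lambda_j(n)\le\nu_n+z)=\Phi_j\big(A\,\theta^{\,\nu_n-\lfloor\nu_n+z\rfloor-1}\big)+o(1).
\end{equation}
Consequently, all limit points of this probability lie between $\Phi_j(A\theta^{-z})$ and $\Phi_j(A\theta^{-z-1})$, and the sequence $\lambda_j(n)-\log_\theta n-(r-1)\log_\theta\log n$ is tight.
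\end{theorem}

All remaining limits are functions of one centered Brownian motion $B=(B_0,\dots,B_\kappa)$, with
\[
\operatorname{Cov}(B_a(1),B_b(1))=p_a\one(a=b)-p_ap_b.
\]
Following \cite{LLPS}, call a color $i\ge1$ \emph{unstable} if $p_i\ge\max(p_{i+1},\dots,p_\kappa,p_0)$. For $1\le i\le\kappa+1$, let $\alpha(i)$ be the smallest unstable color that is at least $i$, or $0$ if there is none. For $1\le i\le\kappa$, define
\[
\mu_i=p_{\alpha(i)}-p_{\alpha(i+1)}\ge0,\qquad X_i=B_{\alpha(i)}-B_{\alpha(i+1)}.
\]
Both vanish unless $i$ is unstable. Let $\bmu=(\mu_1,\dots,\mu_\kappa)$, and let $\Sigma$ be the covariance matrix of $X(1)$.

Consider continuous processes $\cW$ and $Y$ such that
\begin{equation}\label{eq:srbm}
\cW_i=X_i+Y_i-Y_{i+1}\quad(1\le i\le\kappa),\qquad Y_{\kappa+1}\equiv0.
\end{equation}
If $\mu_i>0$, we require $Y_i\equiv0$. If $\mu_i=0$, we require that $\cW_i\ge0$ and that $Y_i$ starts at $0$, is non-decreasing, and increases only when $\cW_i=0$. Skorokhod's one-dimensional lemma, applied for $i=\kappa,\dots,1$, shows that there is exactly one such pair and that it is adapted to $X$. The process $\cW$ is the \emph{semimartingale reflecting Brownian motion} (SRBM) on $\{\x\in\R^\kappa:\x(i)\ge0\text{ if }\mu_i=0\}$ started at $\zero$, with zero drift and covariance $\Sigma$. Its reflection matrix has $1$ on the diagonal and $-1$ on the superdiagonal.

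\begin{theorem}[Scaling limits of the carrier]\label{thm:carrier}
Suppose $p^*\ge p_0$.
\begin{description}
\item[(i)] Almost surely, $W_n(i)/n\to\mu_i$ and $\max_{x\le n}W_x(i)/n\to\mu_i$ for every $i$.
\item[(ii)] If $\overline W$ is the linear interpolation of $W_x-x\bmu$, then $(n^{-1/2}\overline W_{nt})_{0\le t\le1}\Rightarrow\cW$.
\end{description}
\end{theorem}

For a pattern $v=v_1\cdots v_m$, define the Brownian passage time
\begin{equation}\label{eq:brownian}
\cG_v(t)=\sup_{0=t_0\le t_1\le\dots\le t_m=t}\ \sum_{i=1}^m\big(B_{v_i}(t_i)-B_{v_i}(t_{i-1})\big).
\end{equation}
Put $\cL_0=0$ and, for $k\ge1$,
\[
\cL_k=\begin{cases}\cG_{0(u0)^k}(1)-B_0(1)&\text{if }p^*=p_0,\\ \cG_{u^k}(1)-B_0(1)&\text{if }p^*>p_0.\end{cases}
\]

\begin{theorem}[Critical regime]\label{thm:crit}
Suppose $p^*=p_0$. Jointly in $j\ge1$, we have $n^{-1/2}\lambda_j(n)\Rightarrow\cL_j-\cL_{j-1}$. These limits are almost surely positive, so $\lambda_j(n)=\Theta(\sqrt n)$. The first limit is
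\[
\cL_1=\sup_{0\le t\le1}\norm{\cW(t)}.
\]
\end{theorem}

\begin{theorem}[Supercritical regime]\label{thm:super}
Suppose $p^*>p_0$.
\begin{description}
\item[(i)] Almost surely $\lambda_1(n)/n\to p^*-p_0$. Moreover, $|\lambda_1(n)-(p^*-p_0)n|=\Theta(\sqrt n)$ and
\[
\frac{\lambda_1(n)-(p^*-p_0)n}{\sqrt n}\Rightarrow\cL_1=\sum_{i=1}^\kappa\cW_i(1).
\]
If $r=1$, the limit is centered Gaussian with variance $p^*+p_0-(p^*-p_0)^2$. If $r\ge2$, it has positive mean.
\item[(ii)] If $r=1$, then $\lambda_j(n)=\Theta(\log n)$ for every $j\ge2$.
\item[(iii)] If $r\ge2$, then $n^{-1/2}\lambda_j(n)\Rightarrow\cL_j-\cL_{j-1}$, jointly in $j\ge2$ and with the limit in \textup{(i)}. These limits are almost surely positive, so $\lambda_j(n)=\Theta(\sqrt n)$ for every $j\ge2$.
\end{description}
\end{theorem}

\begin{remark}[Comparison with the statements in \cite{LLPS}]\label{rem:compare}
Nothing in this remark is used in the proofs.

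(a) The constant $C$ in Theorem \ref{thm:ruin} is at most the one in \cite{LLPS}, where each $p_i<p^*$ is replaced by the largest such density.

(b) The printed form of \cite[Thm.~2.4]{LLPS} needs correction. It sets $\theta=p^*/p_0$, while its proof uses $p_0/p^*$. With the latter value and $j=r=1$, its lower bound $\exp(-\delta\theta^{-z})$ exceeds its upper bound $\exp(-C\theta^{1-z})$. Its centering is one of our sequences $\nu_n$. Thus \eqref{eq:poisson} evaluates the same probability up to $o(1)$, and it implies every valid form of those bounds.

(c) In \cite{LLPS}, $\Sigma$ is defined as the limiting covariance of the unstable coordinates of a ``decoupled carrier'', whose other coordinates start in equilibrium. This is the same matrix as ours. Indeed, add to an unstable coordinate $i$ of that process the block of stable coordinates directly above it. By its definition, the sum has increments $\one(\xi_x=i)-\one(\xi_x=\alpha(i+1))$. The block is a lazy subcritical carrier with $\alpha(i+1)$ in the role of $0$. By Theorem \ref{thm:ruin}(i) it is bounded in $L^2$, so it does not affect the limiting covariance.

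(d) In \cite[Thm.~2.7(i)]{LLPS}, the fluctuation of $\lambda_1(n)$ is placed stochastically between
\[
\sum_i\cW_i(1)\qquad\text{and}\qquad\sum_{i:\,\mu_i>0}X_i(1)+\sup_{t\le1}\sum_{i:\,\mu_i=0}\cW_i(t).
\]
Theorem \ref{thm:super}(i) shows that the lower bound is the limit. The upper bound follows, because \eqref{eq:srbm} gives $\cW_i\le X_i$ when $\mu_i>0$.

(e) Theorem \ref{thm:super}(i) contains the central limit theorem of \cite[Cor.~2.8(i)]{LLPS}, the variance being the sum of the entries of $\Sigma$. Part (ii) of that corollary says that any tie between the densities of unstable colors destroys the central limit theorem. This holds only for ties at $p^*$. For example, $\p=(1,3,2,2)/8$ has such a tie below $p^*$, and $r=1$.
\end{remark}

\section{Key combinatorial lemmas}\label{sec:key}

\subsection{Passage times and the exchange lemma}

For a pattern $v=v_1\cdots v_m$ and integers $s\le t$, define the \emph{passage time}
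\begin{equation}\label{eq:G}
G_v(s,t)=\max_{s=t_0\le t_1\le\dots\le t_m=t}\ \sum_{i=1}^mN_{v_i}(t_{i-1},t_i),\qquad G_v(t)=G_v(0,t).
\end{equation}
We say that such a partition \emph{gives} the interval $(t_{i-1},t_i]$ to the letter $v_i$. When the configuration must be specified, we write $G_v(s,t;\xi)$. Splitting a partition at an intermediate point shows that
\begin{equation}\label{eq:concat}
G_{vw}(s,t)=\max_{s\le y\le t}\big(G_v(s,y)+G_w(y,t)\big).
\end{equation}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $a\ne b$ be letters and $I$ a finite interval. There is a bijection $\phi_{ab}$ of $\{0,\dots,\kappa\}^I$ that only permutes the letters $a$ and $b$ among their sites and has the following properties.
\begin{description}
\item[(i)] Suppose $a$ and $b$ occur in the pattern $v$ only within factors $ba$, and let $\tilde v$ be obtained by reversing each such factor. Then $G_v(s,t;\eta)=G_{\tilde v}(s,t;\phi_{ab}\eta)$ for all $\eta$ and all $(s,t]\subseteq I$.
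\item[(ii)] If $a\ge1$ and $I$ contains the supports of $\xi$ and $K_a\xi$, then $K_a\xi=\phi_{a0}\xi$ on $I$.
\end{description}
\end{lemma}

\subsection{Soliton lengths}

The \emph{score} of an interval is
\[
V(s,t)=G_d(s,t)-N_0(s,t).
\]
This is the length of its longest non-increasing sequence of balls, minus its number of empty boxes.

\begin{lemma}\label{lem:solitons}
If $\xi$ is supported in $(s,t]$, then for every $k\ge0$,
\begin{equation}\label{eq:GK}
\lambda_1(\xi)+\dots+\lambda_k(\xi)=G_{w_k}(s,t)-N_0(s,t)=\max\sum_{i=1}^kV(s_i,t_i).
\end{equation}
The maximum is over $s\le s_1\le t_1\le\dots\le s_k\le t_k\le t$.
\end{lemma}

\subsection{The carrier process and its excursions}

In the next two lemmas, $\xi_1,\xi_2,\dots$ is an arbitrary sequence of letters.

\begin{lemma}\label{lem:carrier}
The carrier started at $\zero$ satisfies
\begin{equation}\label{eq:W}
W_x(i)=G_{0d_i}(x)-G_{0d_{i+1}}(x),\qquad
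\norm{W_x}=G_{0d}(x)-N_0(x)=\max_{0\le s\le x}V(s,x).
\end{equation}
If $W'$ is a carrier over the same sequence with initial load $\ell$, then
\begin{equation}\label{eq:compare}
\norm{W'_x}\le\max\{\ell+V(0,x),\ \norm{W_x}\}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:excursions}
Let $j,\ell,n\ge1$.
\begin{description}
\item[(i)] If $W$ completes $j$ excursions of height at least $\ell$ by time $n$, then $\lambda_j(n)\ge\ell$.
\item[(ii)] If $\lambda_j(n)\ge\ell$, then $(0,n]$ contains $j$ disjoint intervals of score at least $\ell$.
\end{description}
\end{lemma}

\section{Proof of Theorem \ref{thm:perm}}\label{sec:perm}

Write $L_k=\lambda_1(\xi^n)+\dots+\lambda_k(\xi^n)$. There are no zeros in $(0,n]$, so $V(s,t)$ is the length of a longest decreasing subsequence in $(s,t]$. By Lemma \ref{lem:solitons}, $L_k$ is the greatest length of a subsequence that is a concatenation of $k$ decreasing runs, some of which may be empty.

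\subsection{The columns}\label{sec:columns}

Let $\Lambda_m$ be the length of a longest decreasing subsequence of a uniform permutation of size $m$. The tail estimates of \cite{BDJ99} or \cite{DZ99} give, for all $\eps,q>0$,
\begin{equation}\label{eq:ulam}
\P\big(|\Lambda_m-2\sqrt m|>\eps\sqrt m\big)=O(m^{-q}).
\end{equation}
Apply this with $q=12$ to the at most $n^2$ subintervals of $(0,n]$ of length at least $n^{1/3}$. The total exceptional probability is $O(n^{-2})$. Shorter intervals have score at most $n^{1/3}$. By the Borel--Cantelli lemma, almost surely,
\[
\max_{0\le s\le t\le n}\big|V(s,t)-2\sqrt{t-s}\big|=o(\sqrt n).
\]
If $k$ nonnegative numbers have sum at most $n$, the sum of their square roots is largest when all of them equal $n/k$. Hence \eqref{eq:GK} gives $L_k=2\sqrt{kn}+o(\sqrt n)$. Subtracting $L_{k-1}$ proves the assertion about $\lambda_k$. \qed

\subsection{The rows}

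For integers $c\ge0$, put
\[
M_c=\sum_j(\lambda_j(\xi^n)-c)^+=\max_{k\ge0}(L_k-ck).
\]
Then $M_0=n$ and $\rho_c=M_{c-1}-M_c$. It therefore suffices to show that $\P(|M_c-n/(c+1)|>\eps n)$ is summable in $n$ for all $c\ge1$ and $\eps>0$.

Realize $\xi^n$ as the ranks of independent uniform variables $U_1,\dots,U_n$ in $(0,1)$. Changing one $U_x$ changes each $L_k$, and hence $M_c$, by at most one. The bounded differences inequality \cite{McD89} gives $\P(|M_c-\E M_c|\ge\eps n)\le2e^{-2\eps^2n}$. It remains to show that $\E M_c=n/(c+1)+O(1)$.

Let $\Gamma_0$ be a set of $c$ further independent uniform points. Obtain $\Gamma_x$ from $\Gamma_{x-1}$ by adding $U_x$ and deleting the largest point below $U_x$. If there is no such point, delete the largest point of all, and call the step a \emph{wrap}. Let $D_x$ count the wraps up to time $x$.

Suppose $\Gamma_{x-1}$ has the law of $\Gamma_0$. Given the set $\Gamma_{x-1}\cup\{U_x\}$, the point $U_x$ is uniform among its $c+1$ elements. So is its cyclic predecessor, which is the deleted point. Thus $\Gamma_x$ again has the law of $\Gamma_0$. A wrap occurs exactly when $U_x$ is the smallest of the $c+1$ points, so $\E D_n=n/(c+1)$.

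To compare $D_n$ with $M_c$, put $f_x(y)=D_x+|\Gamma_x\cap[y,1]|$ for $y\in[0,1]$. We claim that
\begin{equation}\label{eq:hammersley}
f_x(y)=\max\big\{f_{x-1}(y),\ f_{x-1}(U_x)+1-c\,\one(U_x<y)\big\}.
\end{equation}
Let $\gamma$ be the deleted point. The difference $f_x-f_{x-1}$ is the indicator of $(\gamma,U_x]$, or of $(\gamma,1]\cup[0,U_x]$ at a wrap. On the other hand,
\[
f_{x-1}(y)-f_{x-1}(U_x)+c\,\one(U_x<y)
\]
counts the points of $\Gamma_{x-1}$ met on going cyclically upward from $y$ to $U_x$. This count is zero on the set just described and at least one elsewhere, which proves \eqref{eq:hammersley}.

By iterating \eqref{eq:hammersley}, we see that $D_n+c=f_n(0)$ is the maximum of $c$ and the numbers
\[
f_0(U_{x_1})+m-c\,\big|\{i<m:U_{x_i}<U_{x_{i+1}}\}\big|,\qquad m\ge1,\quad 1\le x_1<\dots<x_m\le n.
\]
A nonempty subsequence with $k-1$ ascents consists of $k$ decreasing runs. So the same maximum without the term $f_0(U_{x_1})$ equals $M_c+c$. Since $0\le f_0\le c$, we get $M_c\le D_n\le M_c+c$, and the proof is complete. \qed

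\section{Probabilistic analysis of the passage times}\label{sec:passage}

Sections \ref{sec:passage}--\ref{sec:super} concern the independence model. For a pattern $v$, let $p(v)=\max_ip_{v_i}$, and let $\bar v$ be the pattern left after deleting all letters of density less than $p(v)$. The strong law gives $\max_{x\le n}|N_a(x)-p_ax|=o(n)$ for each letter $a$. Substituting this in \eqref{eq:G} yields
\begin{equation}\label{eq:lln}
G_v(n)/n\to p(v)\qquad\text{almost surely}.
\end{equation}

\begin{lemma}[Deletion]\label{lem:delete}
For every pattern $v$ there is a constant $K$ such that, almost surely, for all large $n$,
\[
0\le G_v(x)-G_{\bar v}(x)\le K\log n\qquad(0\le x\le n).
\]
\end{lemma}

\begin{proof}
The lower bound holds because intervals may be empty. Choose $\zeta>1$ such that $\zeta p_b\le p_a$ whenever $p_b<p_a$. For such a pair of letters,
\[
\E\,\zeta^{N_b(s,t)-N_a(s,t)}=\big(1+(\zeta-1)(p_b-p_a/\zeta)\big)^{t-s}\le1.
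\]
By Markov's inequality, the bound
\begin{equation}\label{eq:transfer}
N_b(s,t)-N_a(s,t)\le4\log_\zeta n
\end{equation}
fails with probability at most $n^{-4}$. Almost surely, for all large $n$, it therefore holds for all such pairs and all $(s,t]\subseteq(0,n]$.

Take an optimal partition for $G_v(x)$. Transfer the interval of each deleted letter to the nearest surviving letter on its left, or to the first surviving letter if there is none on its left. The result is a partition for $\bar v$. There are at most $|v|$ transfers, and \eqref{eq:transfer} bounds the loss in each.
\end{proof}

\begin{prop}\label{prop:fclt}
Jointly for any finite family of patterns $v$,
\[
\Big(n^{-1/2}\big(G_v(\lfloor nt\rfloor)-p(v)nt\big)\Big)_{0\le t\le1}\Rightarrow\cG_{\bar v}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:delete} we may assume $v=\bar v$. All letters of $v$ then have density $p(v)$, so the drift contributes $p(v)nt$ to every partition. The process on the left is therefore exactly the functional \eqref{eq:brownian} evaluated at the paths
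\[
B^n_a(t)=n^{-1/2}\big(N_a(\lfloor nt\rfloor)-p_ant\big).
\]
This functional is $2|v|$-Lipschitz in the uniform norm, and $B^n\Rightarrow B$ by Donsker's theorem.
\end{proof}

\section{Proofs of Theorems \ref{thm:ruin} and \ref{thm:sub}}\label{sec:sub}

Throughout this section $p^*<p_0$.

\subsection{The stationary distribution}\label{sec:stationary}

\begin{proof}[Proof of Theorem \ref{thm:ruin}\,\textup{(i)}]
A long enough run of zeros empties the carrier, and a non-increasing sequence of balls takes it from $\zero$ to any prescribed state. The carrier can also stay at $\zero$. So the chain is irreducible and aperiodic.

Definition \ref{def:carrier} sends a state and an incoming letter $(\x,a)$ to a new state and an outgoing letter $(\y,b)$. This map is a bijection of $\Z_{\ge0}^\kappa\times\{0,\dots,\kappa\}$. To invert it, let $a$ be the smallest color above $b$ present in $\y$, or $0$ if there is none, and set $\x=\y-\e_a+\e_b$. The relation $\x+\e_a=\y+\e_b$ gives $\pi(\x)p_a=\pi(\y)p_b$. Summing over $b$ with $\y$ fixed shows that $\pi$ is stationary. The remaining claims hold for any irreducible aperiodic chain with a stationary distribution.
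\end{proof}

Since $\pi(\zero)=\sigma$, Kac's formula and the strong law give
\begin{equation}\label{eq:returns}
T_k/k\to1/\sigma\qquad\text{almost surely}.
\end{equation}

\subsection{The ruin probability}

\begin{proof}[Proof of Theorem \ref{thm:ruin}\,\textup{(ii)}]
\textbf{Step 1. We may assume $p_1=p^*$.} For colors $a,b\ge1$, the bijection $\phi_{ab}$ on $(0,n]$ preserves the product measure and fixes the zeros. By Lemma \ref{lem:exchange}(i), applied to successive adjacent transpositions, the process $G_{0v}-N_0$ has the same law for every ordering $v$ of $1,\dots,\kappa$. Renaming the colors and using \eqref{eq:W}, we find that the law of $(\norm{W_x})_{x\ge0}$ is symmetric in $p_1,\dots,p_\kappa$. The same is then true of the law of $h_1$.

\smallskip
\textbf{Step 2. The balance equation.} Let $\Omega_\ell$ be the set of states of load $\ell$, and put $H_\ell=\pi(\Omega_\ell)/\sigma$. Expand
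\[
\prod_{i\ge1:\ p_i<p^*}(1-zp_i/p^*)^{-1}=\sum_{m\ge0}c_mz^m,
\]
so that $c_m\ge0$ and $\sum_mc_m=C$. Grouping states by their number $m$ of balls of non-maximal density gives
\[
H_\ell=\theta^{-\ell}\sum_{m=0}^{\ell}c_m\binom{\ell-m+r-1}{r-1}.
\]
By dominated convergence,
\begin{equation}\label{eq:H}
C\ge\frac{H_\ell}{\binom{\ell+r-1}{r-1}\theta^{-\ell}}\to C\qquad(\ell\to\infty).
\end{equation}

Let $W'$ be a carrier over $\xi$ whose initial state is independent of $\xi$ and has law $\pi(\,\cdot\mid\Omega_\ell)$. Say that $W'$ \emph{escapes} if it reaches $\zero$ before it is in $\Omega_\ell$ at any positive time, and let $q_\ell$ be the probability of escape. The restriction of $\pi$ is invariant for the carrier observed only on $\{\zero\}\cup\Omega_\ell$. Equating the flows of this observed chain out of and into $\zero$, and dividing by $\sigma$, gives
\begin{equation}\label{eq:balance}
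\P(h_1\ge\ell)=H_\ell\,q_\ell.
\end{equation}
The left side is positive for every $\ell$, and $q_\ell\le1$. In view of \eqref{eq:H}, it remains only to prove that $q_\ell\to p_0-p^*$.

\smallskip
\textbf{Step 3. The escape probability.} Fix $m\ge1$, and let $\ell>m$. Since $p_1=p^*$, removing $m$ balls of color $1$ shows that
\[
\P(W'_0(1)\ge m)=\theta^{-m}H_{\ell-m}/H_\ell\to1\qquad(\ell\to\infty).
\]
While the carrier holds a ball of color $1$, its load rises on reading $1$, falls on reading $0$, and is otherwise unchanged. Thus, on the event $W'_0(1)\ge m$,
\[
\norm{W'_x}=\ell+Z_x\quad(0\le x\le m),\qquad\text{where }Z_x=N_1(x)-N_0(x).
\]
The load moves by at most one in each step. So on this event, escape forces $Z_1,\dots,Z_m<0$.

For the converse, \eqref{eq:lln} gives $V(0,x)/x\to p^*-p_0$ and $\norm{W_x}/x\to0$ almost surely. Fix an integer $K>1/(p_0-p^*)$ and put $y=T_{K\ell}$. Then $y\ge K\ell$, and $y/\ell\to K/\sigma$ by \eqref{eq:returns}. Hence, with probability tending to one as $\ell\to\infty$,
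\begin{equation}\label{eq:good}
W_y=\zero,\qquad V(0,y)\le-\ell,\qquad\max_{x\le y}\norm{W_x}<\ell.
\end{equation}
Suppose that \eqref{eq:good} holds and that $V(0,x)<0$ for all $x>m$. Then \eqref{eq:compare} gives $W'_y=\zero$ and $\norm{W'_x}<\ell$ for $m<x\le y$. If also $W'_0(1)\ge m$ and $Z_1,\dots,Z_m<0$, then $W'$ escapes. We have shown that
\[
\limsup_{\ell\to\infty}\big|q_\ell-\P(Z_1,\dots,Z_m<0)\big|\le\P\big(V(0,x)\ge0\text{ for some }x>m\big).
\]
The right side tends to zero as $m\to\infty$. By the classical gambler's ruin formula,
\[
\lim_{\ell\to\infty}q_\ell=\P(Z_x<0\text{ for all }x\ge1)=p_0\Big(1-\frac{p^*}{p_0}\Big)=p_0-p^*.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sub}}

Put $\ell=\lfloor\nu_n+z\rfloor+1$, so that the event in \eqref{eq:poisson} is $\{\lambda_j(n)<\ell\}$. By Theorem \ref{thm:ruin}(ii) and the choice of $\nu_n$,
\[
\sigma n\,\P(h_1\ge\ell)\sim\beta_n:=A\theta^{\nu_n-\ell}\in[A\theta^{-z-1},A\theta^{-z}].
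\]
It is enough to prove \eqref{eq:poisson} along subsequences on which $\beta_n$ has a limit $\beta$. Let $E_1,E_2,\dots$ be independent exponential variables of rate $\beta$.

Let $J_i$ be the index of the $i$th excursion of height at least $\ell$. Excursions are i.i.d., so $J_1,J_2-J_1,\dots$ are independent geometric variables, and $J_i/(\sigma n)\Rightarrow E_1+\dots+E_i$. By \eqref{eq:returns}, both $T_{J_i}/n$ and $T_{J_i-1}/n$ have this same limit.

Next, put $\tau_0=0$, and let $\tau_i$ be the first $t$ for which $(\tau_{i-1},t]$ contains an interval of score at least $\ell$. These stopping times have i.i.d.\ increments. By \eqref{eq:W}, $\tau_1$ is the first time at which the load reaches $\ell$, so $T_{J_1-1}\le\tau_1\le T_{J_1}$. Hence $\tau_1/n\Rightarrow E_1$ and $\tau_j/n\Rightarrow E_1+\dots+E_j$.

Lemma \ref{lem:excursions} gives
\[
\P(T_{J_j}\le n)\le\P(\lambda_j(n)\ge\ell)\le\P(\tau_j\le n).
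\]
Both bounds tend to $\P(E_1+\dots+E_j\le1)=1-\Phi_j(\beta)$, which proves \eqref{eq:poisson}. The other claims follow because $\Phi_j$ decreases from $1$ to $0$ on $(0,\infty)$. \qed

\section{The linear and diffusive scaling limits of the carrier process}\label{sec:carrier}

\begin{proof}[Proof of Theorem \ref{thm:carrier}]
The color $i$ is unstable exactly when $p_i\ge p(0d_{i+1})$. Downward induction on $i$ gives $p(0d_i)=p_{\alpha(i)}$. Thus \eqref{eq:W} and \eqref{eq:lln} imply $W_n(i)/n\to\mu_i$ almost surely. Since $\mu_i\ge0$, the running maximum has the same limit. This proves (i).

Write $F_i=\cG_{\overline{0d_i}}$, so that $F_{\kappa+1}=B_0$. By \eqref{eq:W} and Proposition \ref{prop:fclt}, the rescaled carrier converges to the process with coordinates
\begin{equation}\label{eq:limitW}
\cW_i=F_i-F_{i+1}.
\end{equation}
Linear interpolation changes the rescaled paths by only $O(n^{-1/2})$. To identify \eqref{eq:limitW} with the SRBM, put $Y_i=F_i-B_{\alpha(i)}$. Then \eqref{eq:srbm} holds. We check the other requirements for $i=\kappa,\dots,1$.
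\begin{itemize}
\item If $p_i>p(0d_{i+1})$, then $\mu_i>0$, $\alpha(i)=i$, and $F_i=B_i$. Hence $Y_i\equiv0$.
\item If $p_i<p(0d_{i+1})$, then $\mu_i=0$, $\alpha(i)=\alpha(i+1)$, and $F_i=F_{i+1}$. Hence $\cW_i\equiv0$, and $Y_i=Y_{i+1}$ is non-decreasing from $0$.
\item If $p_i=p(0d_{i+1})$, then $\mu_i=0$ and $\alpha(i)=i$. The pattern $\overline{0d_i}$ is $\overline{0d_{i+1}}$ followed by $i$. Therefore
\[
Y_i(t)=\max_{s\le t}(F_{i+1}-B_i)(s),\qquad\cW_i=Y_i-(F_{i+1}-B_i).
\]
So $\cW_i\ge0$, and the running maximum $Y_i$ increases only when $\cW_i=0$.
\end{itemize}
This proves (ii).
\end{proof}

\section{Proofs of Theorems \ref{thm:crit} and \ref{thm:super}}\label{sec:super}

Throughout this section $p^*\ge p_0$. For $k\ge1$ we have $p(w_k)=p^*$. The reduced pattern $\bar w_k$ is $0(u0)^k$ in the critical regime and $u^k$ in the supercritical regime.

\subsection{The limit laws}

Since $N_0=G_0$, Lemma \ref{lem:solitons} and \eqref{eq:lln} give $\lambda_1(n)/n\to p^*-p_0$ almost surely. Lemma \ref{lem:solitons} and Proposition \ref{prop:fclt} give, jointly in $k\ge1$,
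\[
\frac{\lambda_1(n)+\dots+\lambda_k(n)-(p^*-p_0)n}{\sqrt n}\Rightarrow\cL_k.
\]
Taking differences proves all the weak convergence statements in both theorems.

By \eqref{eq:limitW}, $\sum_i\cW_i=F_1-B_0$. In the critical regime, $F_1=\cG_{0u}$ and every $\cW_i$ is nonnegative. Hence
\[
\cL_1=\cG_{0u0}(1)-B_0(1)=\sup_{t\le1}\big(\cG_{0u}(t)-B_0(t)\big)=\sup_{t\le1}\norm{\cW(t)}.
\]
In the supercritical regime, $F_1=\cG_u$, so $\cL_1=\sum_i\cW_i(1)$.

To finish Theorem \ref{thm:super}(i), let $B_*$ be the average of the $B_a$ over the letters $a$ of $u$, and write
\[
\cL_1=\big(\cG_u(1)-B_*(1)\big)+\big(B_*(1)-B_0(1)\big).
\]
The first term is a function of the processes $B_a-B_*$ with $a$ in $u$. By symmetry among these letters, they are uncorrelated with $B_*-B_0$. So the two terms are independent, and the second is centered Gaussian, possibly degenerate.

If $r=1$, the first term vanishes and the second has variance $p^*+p_0-(p^*-p_0)^2>0$. If $r\ge2$, the first term is at least $\max_{a\text{ in }u}B_a(1)-B_*(1)$, which is almost surely positive, so $\E\cL_1>0$. In both cases $\P(\cL_1=0)=0$. Hence $|\lambda_1(n)-(p^*-p_0)n|=\Theta(\sqrt n)$.

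\subsection{Positivity of the limits}\label{sec:detour}

Suppose that $p^*=p_0$ and $j\ge1$, or that $p^*>p_0$ and $r,j\ge2$. We must show that $\cL_j>\cL_{j-1}$ almost surely.

The patterns $\bar w_{j-1}$ and $\bar w_j$ are periodic, and the second is longer by one period. Choose any occurrence of a letter $a$ in $\bar w_{j-1}$. Then $\bar w_j$ is obtained by inserting, directly after that occurrence, a full period that ends in $a$. This period contains every letter $b$ of $\bar w_j$. So if a partition for $\bar w_{j-1}$ gives an interval to $a$, we may transfer any subinterval of it to $b$ and obtain a partition for $\bar w_j$. We call this a \emph{detour}.

An optimal partition for $\cG_{\bar w_{j-1}}(1)$ exists by continuity. It gives an interval of positive length to some letter $a$. Under our assumptions, $\bar w_j$ contains a letter $b\ne a$. The process $B_b-B_a$ is a Brownian motion of variance $2p^*>0$. Almost surely, for all such pairs at once, it is monotone on no interval. It therefore has a positive increment over some subinterval of the chosen interval. The detour through $b$ on that subinterval gives $\cL_j>\cL_{j-1}$. This completes the proofs of Theorems \ref{thm:crit} and \ref{thm:super}(iii). \qed

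\subsection{Proof of Theorem \ref{thm:super}(ii)}\label{sec:log}

Let $p^*>p_0$, $r=1$, and $j\ge2$. Since $u$ is a single letter, $G_{uu}=G_u$. By Lemmas \ref{lem:solitons} and \ref{lem:delete}, almost surely, for all large $n$,
\[
\lambda_j(n)\le\lambda_2(n)=G_{w_2}(n)-G_{w_1}(n)\le G_{uu}(n)+K\log n-G_u(n)=K\log n.
\]

For the lower bound, put $\eps=1/|w_{j-1}|$ and $m=\lfloor c\log n\rfloor$. Choose $c>0$ so small that $p_b^m\ge n^{-1/2}$ for every letter $b$ with $p_b>0$. For such a letter, a fixed interval of length at least $\eps n$ contains no run of $m$ consecutive $b$'s with probability at most
\[
(1-n^{-1/2})^{\lfloor\eps n/m\rfloor}.
\]
This remains summable after multiplication by $(\kappa+1)n^2$. So almost surely, for all large $n$, every subinterval of $(0,n]$ of length at least $\eps n$ contains such a run for every such $b$.

An optimal partition for $G_{w_{j-1}}(n)$ gives an interval of length at least $\eps n$ to some letter $a$. Since $p^*<1$, there is a letter $b\ne a$ with $p_b>0$. The patterns $w_{j-1}$ and $w_j$ also differ by one period, so we can make a detour through a run of $m$ consecutive $b$'s in that interval. It gains $m$. Hence $\lambda_j(n)=G_{w_j}(n)-G_{w_{j-1}}(n)\ge\lfloor c\log n\rfloor$. \qed

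\section{Proofs of combinatorial lemmas}\label{sec:comb}

\subsection{Proofs of Lemmas \ref{lem:exchange} and \ref{lem:solitons}}

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Read each $a$ in $\eta$ as an opening bracket and each $b$ as a closing bracket. Ignore the other letters, and match the brackets in the usual way. No pair encloses an unmatched bracket, and the unmatched brackets spell a word $b^ia^j$.

Define $\phi_{ab}\eta$ by interchanging the two letters of each pair and rewriting the unmatched letters as $a^jb^i$. If we read the new word with $b$ opening and $a$ closing, the same pairs of sites are matched. Hence $\phi_{ba}$ is the inverse of $\phi_{ab}$.

The pairs contained in $(s,t]$ form the bracket matching of the restriction of $\eta$ to $(s,t]$. Let $P$ be their number. We claim that
\[
G_{ba}(s,t;\eta)=N_a(s,t)+N_b(s,t)-P.
\]
A subsequence of $b$'s followed by $a$'s misses at least one letter of each pair, which gives the upper bound. For the lower bound, cut the restricted word just after its last unmatched $b$, or at $s$ if it has none. No pair of the restricted word crosses the cut. Taking all $b$'s before the cut and all $a$'s after it collects every unmatched letter and one letter of each pair.

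The same formula computes $G_{ab}(s,t;\phi_{ab}\eta)$, and neither $N_a+N_b$ nor $P$ has changed. This proves (i) for $v=ba$. The other letters do not move, so the general case follows from \eqref{eq:concat}.

For (ii), note that $K_a$ moves balls only into boxes that were empty at the start. Such a box is filled exactly when the balls of color $a$ that start to its left outnumber the boxes filled to its left. The same recursive rule decides whether a closing bracket is matched. So $K_a$ fills exactly the matched zeros. These all lie in $I$, so every $a$ is matched, and $K_a\xi=\phi_{a0}\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:solitons}]
The second equality in \eqref{eq:GK} follows from \eqref{eq:concat}. Call the common value $L_k(\xi)$. Removing zeros from the ends of an interval does not lower its score, so $L_k(\xi)$ does not depend on the choice of $(s,t]$. Let $m$ be the number of balls.

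\smallskip
\textbf{Step 1. $L_k$ is conserved.} Start with the pattern $(0d)^{k+1}$, and apply Lemma \ref{lem:exchange} to $K_\kappa,\dots,K_1$ in turn, with $I$ large. The step $K_a$ moves each $0$ in the pattern past the letter $a$ on its right. Thus, for all $s\le t$ and $k\ge0$,
\begin{equation}\label{eq:step}
G_{(0d)^{k+1}}(s,t;\xi)=G_{(d0)^{k+1}}(s,t;\xi').
\end{equation}
The two patterns here are $w_kd$ and $dw_k$.

If the first $m$ sites of $(s,t]$ are empty, then $G_{dw_k}(s,t)=G_{w_k}(s,t)$. Indeed, a subsequence that uses a ball for the initial $d$ misses those $m$ zeros, so it is no longer than the subsequence of all zeros. Likewise, $G_{w_kd}(s,t)=G_{w_k}(s,t)$ if the last $m$ sites are empty. Taking $(s,t]$ large in \eqref{eq:step} gives $L_k(\xi)=L_k(\xi')$.

\smallskip
\textbf{Step 2. A bound on scores.} Let $y\le t$ be arbitrary, and take $s$ far to the left. The case $k=0$ of \eqref{eq:step} gives
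\[
N_0(s,t;\xi)+V(y,t;\xi)\le G_{0d}(s,t;\xi)=G_{d0}(s,t;\xi')=N_0(s,t;\xi').
\]
So $V(y,t)$ is at most the number of balls that leave $(-\infty,t]$ in the next time step.

\smallskip
\textbf{Step 3. Evaluation at a late time.} By Step 1, we may assume that $\xi$ has separated into solitons. Since speed equals length, we may also assume that their lengths are non-decreasing from left to right, and that more than $m$ empty boxes lie between solitons of different lengths. Choosing the $k$ longest solitons as intervals gives $L_k\ge\lambda_1+\dots+\lambda_k$.

Conversely, take $k$ optimal intervals. Discard those of nonpositive score, and trim the others so that they begin and end with a ball. Each now contains fewer than $m$ zeros, so all the solitons it meets have the same length $\ell$. Call $\ell$ its type. Every ball up to its right endpoint has speed at most $\ell$, so at most $\ell$ balls pass that endpoint in one step. By Step 2, its score is at most $\ell$.

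Suppose there are $k_\ell$ intervals of type $\ell$ and $m_\ell$ solitons of length $\ell$. These intervals contain at most $\ell m_\ell$ balls in all, so their total score is at most $\ell\min(k_\ell,m_\ell)$. Since $\sum_\ell k_\ell\le k$,
\[
L_k\le\sum_\ell\ell\min(k_\ell,m_\ell)\le\lambda_1+\dots+\lambda_k.\qedhere
\]
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:carrier} and \ref{lem:excursions}}

\begin{proof}[Proof of Lemma \ref{lem:carrier}]
For a carrier with any initial state, put $Q_x(i)=N_0(x)+\sum_{j\ge i}W_x(j)$ for $1\le i\le\kappa+1$. We claim that
\begin{equation}\label{eq:recursion}
Q_x(i)=\max\{Q_{x-1}(i)+\one(\xi_x=i),\ Q_x(i+1)\}\quad(i\le\kappa),\qquad Q_x(\kappa+1)=N_0(x).
\end{equation}
Let $a$ and $b$ be as in Definition \ref{def:carrier}, but write $a=\kappa+1$ when $\xi_x=0$. Step $x$ raises $Q(i)$ by one for $b<i\le a$ and leaves the other coordinates unchanged. So $Q_x(i)$ is at least the first entry of the maximum, and it is at least the second because $W_x(i)\ge0$. It exceeds the first entry only when $b<i<a$. In that case $W_x(i)=0$, and it equals the second. This proves \eqref{eq:recursion}.

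The array $G_{0d_i}(x)$ also satisfies \eqref{eq:recursion}. The two entries correspond to the last interval of the partition being nonempty or empty. When $W_0=\zero$, both arrays vanish at $x=0$, so they agree. Together with \eqref{eq:concat}, this gives \eqref{eq:W}.

Another solution of \eqref{eq:recursion} is given for $i\le\kappa$ by $\max\{\ell+G_{d_i}(x),G_{0d_i}(x)\}$. Its initial values equal $\ell$, so they dominate those of the array of $W'$. The recursion is monotone, so the domination persists. Taking $i=1$ gives \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:excursions}]
(i) If $W_y=\zero$ and $0\le s\le y\le t$, then \eqref{eq:W} gives
\[
V(s,t)\le V(s,y)+V(y,t)\le V(y,t).
\]
In \eqref{eq:GK} we may therefore require each interval to lie within one of the pieces into which the times $T_i$ cut $(0,n]$. Apply Lemma \ref{lem:solitons} to each piece separately. We find that $\lambda_1(n)+\dots+\lambda_k(n)$ is the sum of the $k$ largest soliton lengths among all the pieces. This holds for every $k$, so the soliton lengths of the whole are those of the pieces taken together. By \eqref{eq:GK} and \eqref{eq:W}, the length of the longest soliton of a complete excursion equals its height. This proves (i).

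(ii) Take $j$ intervals that attain $\lambda_1(n)+\dots+\lambda_j(n)$ in \eqref{eq:GK}. Any $j-1$ of them have total score at most $\lambda_1(n)+\dots+\lambda_{j-1}(n)$. So each has score at least $\lambda_j(n)$.
\end{proof}

\section{Open questions and final remarks}

\noindent\textbf{Sharp asymptotics when $r=1$.} Section \ref{sec:log} gives only the order of $\lambda_j(n)$ for $j\ge2$ in the supercritical regime. Is there an analogue of \eqref{eq:poisson} in which rare profitable detours take the place of high excursions?

\medskip
\noindent\textbf{The laws of the limits.} In the supercritical regime, $\cG_u(1)$ is the functional that governs the longest monotone subsequence of a random word, and it is related to the largest eigenvalue of a GUE matrix \cite{HL}. For $k\ge2$, the passage time $\cG_{u^k}(1)$ uses the same Brownian motions $k$ times. We do not know an explicit formula for its law for general $r$.

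\end{document}
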